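\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{dfn}[lma]{Definition}

\newcommand{\KK}{\mathcal{K}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\Cusc}{\mathrm{Cu}_{\mathrm{sc}}}
\newcommand{\llpw}{\ll_{\mathrm{pw}}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\ca}{$C^*$-algebra}

\begin{document}

\title[Cuntz semigroups of ultraproducts via round ideals]
{Limits, colimits and ultraproducts of Cuntz semigroups via round ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Antoine, Perera and Thiel that the
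categories of abstract and of scaled Cuntz semigroups are bicomplete, and that
the scaled Cuntz semigroup functor preserves products and ultraproducts of
\ca{s}.

Limits and colimits both arise from a single round ideal completion. The part
concerning \ca{s} needs only basic facts on Cuntz comparison, and it applies to
reduced products along arbitrary filters.
\end{abstract}

\maketitle

%==========================================================================
\section{Introduction}

Passing to an ultraproduct turns approximate relations in \ca{s} into exact
ones, and the Cuntz semigroup records how positive elements compare. It is
therefore useful to express the Cuntz semigroup of an ultraproduct in terms of
those of its factors. Such a description underlies, for instance, the study of
traces on ultrapowers in \cite{APRT}.

The setting for this problem is the category $\Cu$ of Coward, Elliott and
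Ivanescu \cite{CEI}. It carries a symmetric monoidal structure
\cite{APTtensor}, which is closed \cite{APTbiv}. In \cite{APT}, Antoine, Perera
and Thiel quote these two facts, which play no role below, and complete the
picture by constructing all small limits and colimits:

\begin{thm*}[Theorems~\ref{thm:complete} and~\ref{thm:cocomplete}]
The category $\Cu$ is bicomplete.
\end{thm*}

Since stabilization does not commute with infinite products, one also has to
remember which Cuntz classes come from the algebra itself. This is the purpose
of a scale (see \cite{PTWW}), and it leads to the category $\Cusc$ of scaled
$\Cu$-semigroups. The central result of \cite{APT} is the following.

\begin{thm*}[Theorems~\ref{thm:scaled}, \ref{thm:product} and~\ref{thm:ultra}]
The category $\Cusc$ is bicomplete. For every family $(A_j)_{j\in J}$ of
\ca{s} and every ultrafilter $\UU$ on $J$, the canonical morphisms
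\[
\Cusc\big(\prod_j A_j\big)\to\prod_j\Cusc(A_j)
\quad\text{and}\quad
\Cusc\big(\prod_\UU A_j\big)\to\prod_\UU\Cusc(A_j)
\]
are isomorphisms.
\end{thm*}

If scales are ignored, the corresponding maps are order-embeddings onto ideals,
and for unital algebras these ideals are generated by the class of the unit;
see Corollary~\ref{cor:unscaled}.

The proof in \cite{APT} uses two enlargements of $\Cu$. Limits are formed in a
category $\mathcal{Q}$ and brought back by the $\tau$-construction of
\cite{APTbiv}, which deals with equivalence classes of paths. Colimits are
formed in a category $\mathrm{W}$, where coequalizers require a close analysis
of a generated congruence, and are brought back by the $\gamma$-construction of
\cite{APTtensor}. Products of \ca{s} are first treated in the stable case,
using the Hjelmborg--R{\o}rdam stability theorem \cite{HR} and a reduction to
separable subalgebras. Ultraproducts then rely on the continuity of the functor
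$\Cu$ for arbitrary inductive limits. The later accounts known to us,
\cite[Section~15]{GP} and \cite[Section~4]{APRT}, follow this route or refer
back to it.

The proof given here uses none of these tools. We complete a monoid with an
interpolating relation by taking its countably generated round ideals. The
order is inclusion and suprema are unions, so the axioms of $\Cu$ take a few
lines to check. The point is that this completion is functorial for maps that
are \emph{not assumed to be continuous}. A limit is then obtained from the
largest interpolating relation inside the pointwise way-below relation. A
colimit is obtained from a relation that is tested against all cocones, and we
never need to know how this relation is generated. For \ca{s}, working in
finite matrix corners replaces the stability theory, and the universal property
of the ultraproduct is verified directly.

Several ingredients are borrowed. Round ideal completions are classical in
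domain theory \cite[Section~2.2.6]{AJ}. They were brought to bear on Cuntz
semigroups by Keimel \cite{Kei}, and they are close to the completions in
\cite{ABP} and \cite{APTtensor}. One product is computed with them in
\cite[Example~7.12]{APT}. Passing to the largest interpolating subrelation is
familiar from the `completely below' relation of locale theory, and paths serve
a similar purpose in \cite{APTbiv}. Testing against all cocones is a standard
way of building universal objects; for preorders pulled back along morphisms in
the present context, see \cite{BPWZ}. The scales on limits and colimits are
those of \cite[Section~4]{APT}. Lemmas~\ref{lma:compare} and~\ref{lma:lift}
adapt \cite[Lemmas~5.7 and~5.8]{APT}, and the use of stabilizations in
Corollary~\ref{cor:unscaled} follows \cite[Theorem~5.13]{APT}. No result of
\cite{APT} is assumed. The background we do assume on Cuntz comparison is
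listed in Paragraph~\ref{pgr:facts}.

%==========================================================================
\section{Preliminaries: Round ideals}

\subsection{The category \texorpdfstring{$\Cu$}{Cu}}
We first fix our terminology, following \cite{CEI}.

\begin{pgr}
Let $S$ be a commutative monoid with a translation invariant partial order
whose least element is $0$. We write $x\ll y$ if every increasing sequence that
has a supremum $\geq y$ has a term $\geq x$. One calls $S$ a
\emph{$\Cu$-semigroup} if:
\begin{itemize}
\item[(O1)] increasing sequences have suprema;
\item[(O2)] each element is the supremum of some $\ll$-increasing sequence;
\item[(O3)] $x'\ll x$ and $y'\ll y$ imply $x'+y'\ll x+y$;
\item[(O4)] $\sup_n(x_n+y_n)=\sup_nx_n+\sup_ny_n$ for increasing sequences.
\end{itemize}
A \emph{$\Cu$-morphism} is a monoid morphism preserving $\leq$, $\ll$ and
suprema of increasing sequences.

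Note that $x\ll y$ implies $x\leq y$, and that $w\leq x\ll y\leq z$ implies
$w\ll z$. If $z$ is the supremum of a $\ll$-increasing sequence $(z_n)_n$, then
$x\ll z$ if and only if $x\ll z_n$ for some $n$. For families $x=(x_i)_i$ and
$y=(y_i)_i$, we write $x\llpw y$ if $x_i\ll y_i$ for all $i$.
\end{pgr}

\begin{pgr}
\label{pgr:facts}
Let $D$ be a \ca{}. For $a,b\in(D\otimes\KK)_+$, one writes $a\precsim b$ if
$a$ is a norm limit of elements $rbr^*$ with $r\in D\otimes\KK$, and $a\sim b$
if $a\precsim b\precsim a$. The classes $[a]$, added by direct sum and ordered
by $\precsim$, form $\Cu(D)$. We view $D\subseteq M_n(D)\subseteq D\otimes\KK$
as upper left corners, and we write $\varphi$ also for
$\varphi\otimes\mathrm{id}_\KK$. We need the following standard facts; see
\cite{CEI}, \cite[Section~2]{Ror} and \cite{GP}.
\begin{itemize}
\item[(C1)] The assignment $D\mapsto\Cu(D)$ is a functor to $\Cu$. The sequence
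$([(a-\frac1n)_+])_n$ is $\ll$-increasing with supremum $[a]$.
\item[(C2)] If $a\leq b$, then $a\precsim b$. If $\|a-b\|<\varepsilon$, then
$(a-\varepsilon)_+\precsim b$. If $g,h\geq0$ are continuous functions that
vanish at $0$ and have the same zero set, then $g(a)\sim h(a)$.
\item[(C3)] If $a\precsim b$ and $\varepsilon>0$, then $(a-\varepsilon)_+\sim d$
for some positive $d\in\overline{b(D\otimes\KK)b}$.
\item[(C4)] The inclusion $D\to D\otimes\KK$ induces an isomorphism of Cuntz
semigroups, and each class in $\Cu(D\otimes\KK)$ contains an element of
$(D\otimes\KK)_+$.
\end{itemize}
\end{pgr}

\subsection{The completion}
We now set up the construction from which all limits and colimits will be
obtained. A relation $R$ \emph{interpolates} if $x\mathrel{R}z$ implies
$x\mathrel{R}y\mathrel{R}z$ for some $y$.

\begin{dfn}
A \emph{B-semigroup} (B for basis) is a commutative monoid $M$ with a
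transitive, interpolating relation $\prec$ such that $0\prec x$ for all $x$,
and such that $x'\prec x$ and $y'\prec y$ imply $x'+y'\prec x+y$. A
\emph{B-morphism} is a monoid morphism that preserves $\prec$.
\end{dfn}

Each $\Cu$-semigroup is a B-semigroup for $\ll$, and each $\Cu$-morphism is a
B-morphism.

\begin{pgr}
\label{pgr:Lambda}
Let $M$ be a B-semigroup. For $E\subseteq M$ put
$\dn E:=\{x:x\prec e\text{ for some }e\in E\}$, and put $\dn y:=\dn\{y\}$. For
a sequence $x_1\prec x_2\prec\cdots$ put
\[
\langle x_n\rangle:=\dn\{x_1,x_2,\ldots\}.
\]
Let $\Lambda(M)$ be the collection of all sets $\langle x_n\rangle$, ordered by
inclusion.

A set $X\subseteq M$ belongs to $\Lambda(M)$ if and only if
\begin{itemize}
\item[(i)] $\dn X\subseteq X$;
\item[(ii)] for $x,y\in X$ there is $z\in X$ with $x,y\prec z$;
\item[(iii)] $X\subseteq\dn\{c_1,c_2,\ldots\}$ for some sequence $(c_n)_n$
in $X$.
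\end{itemize}
Necessity is clear. For sufficiency, set $x_1:=c_1$ and choose $x_{n+1}\in X$
with $x_n,c_n\prec x_{n+1}$; then $X=\langle x_n\rangle$.

For $X=\langle x_n\rangle$ and $Y=\langle y_n\rangle$, and for a B-morphism
$h\colon M\to N$, we set
\begin{align}
X+Y&:=\dn\{x+y:x\in X,\ y\in Y\}=\langle x_n+y_n\rangle, \label{eq:sum}\\
\Lambda(h)(X)&:=\dn h(X)=\langle h(x_n)\rangle. \label{eq:map}
\end{align}
The equalities on the right hold because $x_n\in X$ and every $x\in X$
satisfies $x\prec x_n$ for all large $n$, and likewise for $Y$.
\end{pgr}

\begin{lma}
\label{lma:Lambda}
Let $M$ be a B-semigroup. Then $\Lambda(M)$ is a $\Cu$-semigroup in which
suprema of increasing sequences are unions, and
\begin{equation}
\label{eq:wb}
X\ll Y\quad\text{if and only if}\quad X\subseteq\dn y\text{ for some }y\in Y.
\end{equation}
Moreover, $\Lambda$ is a functor from B-semigroups to $\Cu$.
\end{lma}
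\begin{proof}
Conditions (i)--(iii) pass to unions of increasing sequences, which gives (O1).
The last expression in \eqref{eq:sum} shows that $\Lambda(M)$ is a commutative
monoid with neutral element $\dn0$. This is the least element, since every
$X\in\Lambda(M)$ contains $0$. The middle expression in \eqref{eq:sum} shows
that addition is monotone and satisfies (O4).

The backward implication in \eqref{eq:wb} holds because suprema are unions.
Given $Y=\langle y_n\rangle$ and $n$, interpolate repeatedly to obtain
$y_n=z_1\prec z_2\prec\cdots$ with $z_k\prec y_{n+1}$ for all $k$. Then
$Y_n:=\langle z_k\rangle$ satisfies $y_n\in Y_n\subseteq\dn y_{n+1}$. Hence
$Y_n\ll Y_{n+1}$ and $Y=\bigcup_nY_n$. This proves (O2). It also proves the
forward implication in \eqref{eq:wb}, as $X\ll Y$ forces $X\subseteq Y_n$ for
some $n$. Axiom (O3) follows from \eqref{eq:wb}: if $X'\subseteq\dn x$ and
$Y'\subseteq\dn y$ with $x\in X$ and $y\in Y$, then $X'+Y'\subseteq\dn(x+y)$
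and $x+y\in X+Y$.

By \eqref{eq:map}, the map $\Lambda(h)$ is a monoid morphism that preserves
inclusions and unions, and $\Lambda$ respects identities and composition. If
$X\subseteq\dn y$ with $y\in Y$, then $\Lambda(h)(X)\subseteq\dn h(y)$ and
$h(y)\in\Lambda(h)(Y)$. Thus $\Lambda(h)$ preserves~$\ll$.
\end{proof}

\begin{pgr}
\label{pgr:identify}
Let $S$ be a $\Cu$-semigroup. If $(s_n)_n$ is $\ll$-increasing with supremum
$s$, then $\dn s=\langle s_n\rangle$. By (O1)--(O4), it follows that
$s\mapsto\dn s$ is an isomorphism $S\to\Lambda(S)$ with inverse
$X\mapsto\sup X$. A $\Cu$-morphism $\varphi$ satisfies
$\Lambda(\varphi)(\dn s)=\langle\varphi(s_n)\rangle=\dn\varphi(s)$.

We therefore identify $\Lambda(S)$ with $S$, and $\Lambda(\varphi)$ with
$\varphi$. Then B-morphisms $h\colon S\to M$ and $k\colon M\to S$ induce the
$\Cu$-morphisms
\[
\Lambda(h)\colon S\to\Lambda(M),\quad s\mapsto\langle h(s_n)\rangle,
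\qquad
\Lambda(k)\colon\Lambda(M)\to S,\quad X\mapsto\sup k(X).
\]
\end{pgr}

%==========================================================================
\section{Bicompleteness of \texorpdfstring{$\Cu$}{Cu}}

In this section we apply $\Lambda$ twice, to obtain limits
(Theorem~\ref{thm:complete}) and colimits (Theorem~\ref{thm:cocomplete}).
Throughout, $F\colon I\to\Cu$ is a functor on a small category, and
$S_i:=F(i)$.

\subsection{Completeness}

\begin{pgr}
\label{pgr:limit}
Let $M$ be the monoid of all families $(x_i)_{i\in I}$ with $x_i\in S_i$ and
$F(\alpha)(x_i)=x_k$ for each arrow $\alpha\colon i\to k$, ordered pointwise.
Let $\prec$ be the union of all interpolating relations on $M$ that are
contained in $\llpw$. It is itself such a relation. So are
\[
\{0\}\times M,\qquad
\{(x'+y',x+y):x'\prec x,\ y'\prec y\},\qquad
\{(x,z):x\prec y\leq z\text{ for some }y\},
\]
and these are therefore contained in $\prec$. The last inclusion says that
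\begin{equation}
\label{eq:aux}
x\prec y\leq z\quad\text{implies}\quad x\prec z,
\end{equation}
and in particular $\prec$ is transitive. Thus $M$ is a B-semigroup, and the
coordinate maps $\pi_i\colon M\to S_i$ are B-morphisms. Put
$p_i:=\Lambda(\pi_i)\colon\Lambda(M)\to S_i$.
\end{pgr}

\begin{thm}
\label{thm:complete}
The pair $(\Lambda(M),(p_i)_i)$ is a limit of $F$. Hence $\Cu$ is complete.
\end{thm}
\begin{proof}
The $p_i$ form a cone, by functoriality of $\Lambda$. Let
$(f_i\colon T\to S_i)_i$ be any cone in $\Cu$, and let $f:=(f_i)_i\colon T\to M$.
The relation $\{(f(t'),f(t)):t'\ll t\}$ interpolates and is contained in
$\llpw$, so $f$ is a B-morphism. The $\Cu$-morphism
$\Lambda(f)\colon T\to\Lambda(M)$ satisfies
$p_i\Lambda(f)=\Lambda(\pi_if)=f_i$.

For uniqueness, let $g,h\colon T\to\Lambda(M)$ be $\Cu$-morphisms with
$p_ig=p_ih$ for all $i$. Let $t\in T$ and $x\in g(t)$, and choose $y\in g(t)$
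with $x\prec y$. Since suprema are unions, $y\in g(t')$ for some $t'\ll t$. By
\eqref{eq:wb}, there is $z\in h(t)$ with $h(t')\subseteq\dn z$. Then
\[
y_i\leq p_i(g(t'))=p_i(h(t'))\leq z_i\qquad(i\in I).
\]
Now \eqref{eq:aux} gives $x\prec z$, so $x\in h(t)$. By symmetry, $g=h$.
\end{proof}

On a full cartesian product, $\llpw$ already interpolates, so it equals
$\prec$. We obtain:

\begin{cor}
\label{cor:product}
The product in $\Cu$ of a family $(S_j)_{j\in J}$ is $\Lambda(M)$, where $M$ is
the cartesian product equipped with $\llpw$. The morphism induced by
$\Cu$-morphisms $f_j\colon T\to S_j$ sends $t$ to
$\langle(f_j(t_n))_j\rangle$, where $(t_n)_n$ is any $\ll$-increasing sequence
with supremum $t$.
\end{cor}

\subsection{Cocompleteness}

\begin{pgr}
Let $N$ be the monoid of finitely supported families $(x_i)_{i\in I}$ with
$x_i\in S_i$, and let $\iota_i\colon S_i\to N$ be the inclusions. Each cocone
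$(f_i\colon S_i\to T)_i$ in $\Cu$ gives a monoid morphism
\[
f\colon N\to T,\qquad f(x):=\sum_if_i(x_i).
\]
By (O3), $x\llpw y$ implies $f(x)\ll f(y)$. For $x,y\in N$, define
\begin{align*}
x\sqsubseteq y\quad&\text{if}\quad f(x)\leq f(y)\text{ for every cocone},\\
x\prec y\quad&\text{if}\quad x\sqsubseteq y'\llpw y\text{ for some }y'\in N.
\end{align*}
(The cocones form a proper class, but they are only used to specify a subset of
$N\times N$.)

The relation $\sqsubseteq$ is an additive preorder containing $\llpw$. Hence
$\prec$ is transitive and additive, and $0\prec y$ for all $y$. It
interpolates, since $x\sqsubseteq y'\llpw y''\llpw y$ gives
$x\prec y''\prec y$. Thus $N$ is a B-semigroup. Each $\iota_i$ is a B-morphism,
and so is each map $f$ coming from a cocone. Put
$\sigma_i:=\Lambda(\iota_i)\colon S_i\to\Lambda(N)$.
\end{pgr}

\begin{thm}
\label{thm:cocomplete}
The pair $(\Lambda(N),(\sigma_i)_i)$ is a colimit of $F$. Hence $\Cu$ is
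cocomplete. Every element of $\Lambda(N)$ is the supremum of an increasing
sequence of finite sums of elements of $\bigcup_i\sigma_i(S_i)$.
\end{thm}
\begin{proof}
Let $\alpha\colon i\to k$ be an arrow, and let $(s_n)_n$ be $\ll$-increasing in
$S_i$ with supremum $s$. Put $x_n:=\iota_i(s_n)$ and
$y_n:=\iota_k(F(\alpha)(s_n))$. Both sequences are $\llpw$-increasing, and
$f(x_n)=f(y_n)$ for every cocone. Hence $x_n\prec y_{n+1}$ and
$y_n\prec x_{n+1}$, so
\[
\sigma_i(s)=\langle x_n\rangle=\langle y_n\rangle=\sigma_k(F(\alpha)(s)).
\]
Thus the $\sigma_i$ form a cocone. For any cocone $(f_i)_i$, the $\Cu$-morphism
$\Lambda(f)$ satisfies $\Lambda(f)\sigma_i=\Lambda(f\iota_i)=f_i$.

Its uniqueness follows from the last assertion, which we now prove. Given
$y\in N$, choose a $\llpw$-increasing sequence $(y^{(n)})_n$ with pointwise
supremum $y$. Since $y$ has finite support, each $y'\llpw y$ satisfies
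$y'\llpw y^{(n)}$ for large $n$. Therefore
\[
\dn y=\langle y^{(n)}\rangle=\sum_i\sigma_i(y_i).
\]
Finally, any $\langle x_n\rangle\in\Lambda(N)$ is the increasing union of the
sets $\dn x_n$.
\end{proof}

%==========================================================================
\section{Scaled Cuntz semigroups}

In this section we transfer bicompleteness from $\Cu$ to $\Cusc$; see
Theorem~\ref{thm:scaled}.

\begin{pgr}
\label{pgr:closed}
Call a subset of a $\Cu$-semigroup $S$ \emph{closed} if it is downward
hereditary and contains the suprema of its increasing sequences. An
\emph{ideal} is a closed submonoid. Intersections, and preimages under
$\Cu$-morphisms, preserve both notions. By (O2), an ideal is a $\Cu$-semigroup
whose way-below relation is the restriction of that of~$S$. We write
$\mathrm{Id}(\Sigma)$ for the ideal generated by $\Sigma\subseteq S$.

A \emph{scale} is a closed set $\Sigma$ with $\mathrm{Id}(\Sigma)=S$. The
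objects of $\Cusc$ are the pairs $(S,\Sigma)$, and its morphisms are the
$\Cu$-morphisms that map scale into scale. If $(T,\Theta)$ is such a pair,
$\varphi\colon T\to S$ is a $\Cu$-morphism and $\Sigma\subseteq S$, then
\begin{equation}
\label{eq:ideal}
\varphi(\Theta)\subseteq\Sigma\quad\text{implies}\quad
\varphi(T)\subseteq\mathrm{Id}(\Sigma),
\end{equation}
because $\varphi^{-1}(\mathrm{Id}(\Sigma))$ is an ideal containing $\Theta$.
\end{pgr}

\begin{pgr}
For a \ca{} $D$, put
\[
\Sigma_D:=\{x\in\Cu(D):\text{each }x'\ll x\text{ satisfies }x'\ll[a]
\text{ for some }a\in D_+\}.
\]
By (O2) and interpolation, this is the smallest closed set containing $[a]$ for
all $a\in D_+$. It is a scale. Indeed, by (C1) and (C2), the classes of
positive matrices $a\in M_n(D)$ generate $\Cu(D)$ as an ideal, and
$a\leq n\,\mathrm{diag}(a_{11},\ldots,a_{nn})$ gives $[a]\leq\sum_k[a_{kk}]$.
The \emph{scaled Cuntz semigroup functor} is $\Cusc(D):=(\Cu(D),\Sigma_D)$.
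\end{pgr}

\begin{thm}
\label{thm:scaled}
The category $\Cusc$ is bicomplete. More precisely, let $(S_i,\Sigma_i)_{i\in I}$
be a small diagram whose underlying diagram in $\Cu$ has limit $(L,(p_i)_i)$
and colimit $(C,(\sigma_i)_i)$.
\begin{enumerate}
\item Its limit is $(\mathrm{Id}(\Sigma),\Sigma)$, where
$\Sigma:=\bigcap_ip_i^{-1}(\Sigma_i)\subseteq L$.
\item Its colimit is $(C,\Sigma')$, where $\Sigma'$ is the smallest closed set
containing $\bigcup_i\sigma_i(\Sigma_i)$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) The set $\Sigma$ is closed, and is thus a scale for $\mathrm{Id}(\Sigma)$.
A scaled cone with vertex $(T,\Theta)$ factors uniquely through a
$\Cu$-morphism $T\to L$. This morphism maps $\Theta$ into $\Sigma$, and hence
$T$ into $\mathrm{Id}(\Sigma)$ by \eqref{eq:ideal}.

(2) By \eqref{eq:ideal}, $\mathrm{Id}(\Sigma')$ contains every
$\sigma_i(S_i)$, so it equals $C$ by Theorem~\ref{thm:cocomplete}. A scaled
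cocone with vertex $(T,\Theta)$ factors uniquely through a $\Cu$-morphism
$g\colon C\to T$. The closed set $g^{-1}(\Theta)$ contains every
$\sigma_i(\Sigma_i)$, and therefore contains $\Sigma'$.
\end{proof}

%==========================================================================
\section{Cuntz semigroups of products}

This section is devoted to Theorem~\ref{thm:product}. One lemma compares
elements of a product, and another produces them.

\begin{pgr}
Let $(A_j)_{j\in J}$ be a family of \ca{s}, and let $A:=\prod_jA_j$. For
$a\in A\otimes\KK$, denote by $a_j$ its image in $A_j\otimes\KK$. We have
$M_n(A)=\prod_jM_n(A_j)$. Hence $\|a\|=\sup_j\|a_j\|$ holds on each $M_n(A)$,
and so on all of $A\otimes\KK$.

Let $P$ be the product of the $\Cu(A_j)$ in $\Cu$, as described in
Corollary~\ref{cor:product}. The coordinate maps of $A$ induce a
$\Cu$-morphism $\Phi\colon\Cu(A)\to P$. By (C1),
\begin{equation}
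\label{eq:Phi}
\Phi([a])=\big\{(x_j)_j:\text{there is }\delta>0\text{ with }
x_j\ll[(a_j-\delta)_+]\text{ for all }j\big\}.
\end{equation}
By Theorem~\ref{thm:scaled}, the product of the $\Cusc(A_j)$ is
$(\mathrm{Id}(\Sigma),\Sigma)$, where
\[
\Sigma=\{X\in P:p_j(X)\in\Sigma_{A_j}\text{ for all }j\}.
\]
\end{pgr}

\begin{lma}
\label{lma:compare}
Let $a,b\in(A\otimes\KK)_+$ and $\delta>0$. If $a_j\precsim(b_j-\delta)_+$ for
all $j$, then $a\precsim b$.
\end{lma}
\begin{proof}
Let $\varepsilon>0$, and choose $r_j\in A_j\otimes\KK$ with
$\|a_j-r_j(b_j-\delta)_+r_j^*\|<\varepsilon$. Let $g\geq0$ be the continuous
function with $g(0)=0$ and $tg(t)^2=(t-\delta)_+$, and note that
$g(t)^2\leq\delta^{-1}(t-\delta)_+$. Then $v_j:=r_jg(b_j)$ satisfies
\[
\|a_j-v_jb_jv_j^*\|<\varepsilon,\qquad
\|v_j\|^2\leq\delta^{-1}\|r_j(b_j-\delta)_+r_j^*\|
\leq C:=\delta^{-1}(\|a\|+\varepsilon).
\]
Write $c^{(n)}$ for the upper left $n\times n$ corner of an element $c$. The
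bounded family $w:=(v_j^{(n)})_j$ belongs to $M_n(A)$, and
$w_jb_jw_j^*=(v_jb_j^{(n)}v_j^*)^{(n)}$. Taking the supremum over $j$, we get
\[
\|a-wbw^*\|\leq\|a-a^{(n)}\|+\varepsilon+C\|b-b^{(n)}\|,
\]
which is less than $2\varepsilon$ for large $n$.
\end{proof}

\begin{lma}
\label{lma:lift}
Let $D$ be a \ca{}, let $a\in M_n(D)_+$, and let $x'\ll x\leq[a]$ in $\Cu(D)$.
Then there is a positive contraction $c\in M_n(D)$ with
$x'\ll[(c-\frac12)_+]$ and $[c]\leq x$.
\end{lma}
\begin{proof}
Write $x=[b]$, and choose $\varepsilon>0$ with $x'\ll[(b-\varepsilon)_+]$. By
(C3), we have $(b-\varepsilon)_+\sim d$ for some $d\in M_n(D)_+$. Choose
$\delta>0$ with $x'\ll[(d-\delta)_+]$, and put $c:=\min\{d/(2\delta),1\}$ by
functional calculus. Then $c\sim d$ and $(c-\frac12)_+\sim(d-\delta)_+$ by (C2).
\end{proof}

\begin{thm}
\label{thm:product}
The map $\Phi$ is an order-embedding with image $\mathrm{Id}(\Sigma)$, and
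$\Phi(\Sigma_A)=\Sigma$. Thus, it is an isomorphism
\[
\Cusc\big(\prod_{j\in J}A_j\big)\cong\prod_{j\in J}\Cusc(A_j).
\]
\end{thm}
\begin{proof}
Suppose that $\Phi([a])\subseteq\Phi([b])$, and let $\varepsilon>0$. By
\eqref{eq:Phi}, the family $([(a_j-\varepsilon)_+])_j$ belongs to $\Phi([a])$,
and hence to $\Phi([b])$. So there is $\delta>0$ with
$(a_j-\varepsilon)_+\precsim(b_j-\delta)_+$ for all $j$.
Lemma~\ref{lma:compare} gives $(a-\varepsilon)_+\precsim b$. As $\varepsilon$
was arbitrary, $[a]\leq[b]$. Thus $\Phi$ is an order-embedding.

Each $p_j\Phi$ is induced by a $^*$-homomorphism. Hence
$\Phi(\Sigma_A)\subseteq\Sigma$, and the image of $\Phi$ lies in
$\mathrm{Id}(\Sigma)$ by \eqref{eq:ideal}.

For the reverse inclusions, call a family $(x_j)_j$ \emph{$n$-bounded} if each
$x_j$ is dominated by the class of some element of $M_n(A_j)_+$, and
\emph{bounded} if this holds for some $n$. The sets $X\in P$ that consist of
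bounded families form an ideal of $P$, since this property passes to subsets,
unions and sums. If $X\in\Sigma$ and $x\in X$, then
$x_j\ll p_j(X)\in\Sigma_{A_j}$ for all $j$, so $x$ is $1$-bounded. It follows
that every $X\in\mathrm{Id}(\Sigma)$ consists of bounded families.

Let $X=\langle x^k\rangle\in\mathrm{Id}(\Sigma)$, and choose $n_k$ such that
$x^{k+1}$ is $n_k$-bounded. Apply Lemma~\ref{lma:lift} to $x^k_j\ll x^{k+1}_j$
for each $j$. The resulting contractions form an element
$c^k\in M_{n_k}(A)_+$, and \eqref{eq:Phi} shows that
\[
x^k\in\Phi([c^k])\subseteq\dn x^{k+1}.
\]
Hence the sets $\Phi([c^k])$ increase with union $X$. Since $\Phi$ is an
order-embedding, the classes $[c^k]$ increase as well, and
$\Phi(\sup_k[c^k])=X$. If $X\in\Sigma$, we can take $n_k=1$ for all $k$, and
then $\sup_k[c^k]\in\Sigma_A$.
\end{proof}

%==========================================================================
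\section{Cuntz semigroups of ultraproducts}

In this section we deduce the result for ultraproducts; see
Theorem~\ref{thm:ultra}. Maximality of the filter is never used, so we let
$\UU$ be any filter on $J$.

\begin{pgr}
Direct $\UU$ by reverse inclusion. In a category with products and inductive
limits, the \emph{reduced product} of a family $(X_j)_{j\in J}$ is
\[
\prod_\UU X_j:=\varinjlim_{E\in\UU}\prod_{j\in E}X_j,
\]
where the connecting maps are the projections. For an ultrafilter this is the
\emph{ultraproduct}, and for $\UU=\{J\}$ it is the product.

Given \ca{s} $A_j$, put $A_E:=\prod_{j\in E}A_j$, $A:=A_J$ and
$B:=\prod_\UU A_j$. The canonical maps $\rho_E\colon A\to A_E$ and
$q\colon A\to B$ are surjective, and
\begin{equation}
\label{eq:norm}
\|q(c)\|=\inf_{E\in\UU}\|\rho_E(c)\|
\end{equation}
for $c\in A$. Thus $B$ is the usual quotient of $A$ by the families that tend
to zero along $\UU$. Since inductive limits commute with stabilization,
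\eqref{eq:norm} also holds for $c\in A\otimes\KK$. Positive elements lift along
surjections, so $\Cu(\rho_E)$ and $\Cu(q)$ are surjective.
\end{pgr}

The next statement is an instance of the continuity theorems
\cite[Corollary~3.2.9]{APTtensor} and \cite[Theorem~4.7]{APT}. As the
connecting maps are surjective, it has a short direct proof.

\begin{prp}
\label{prp:limit}
We have $\Cu(B)=\varinjlim_E\Cu(A_E)$ in $\Cu$, and
$\Cusc(B)=\varinjlim_E\Cusc(A_E)$ in $\Cusc$.
\end{prp}
\begin{proof}
Let $(f_E\colon\Cu(A_E)\to T)_E$ be a cocone in $\Cu$, and put $f:=f_J$. Let
$a,b\in(A\otimes\KK)_+$ satisfy $q(a)\precsim q(b)$. Given $\varepsilon>0$,
choose $r\in A\otimes\KK$ with $\|q(a-rbr^*)\|<\varepsilon$. By \eqref{eq:norm}
and (C2), there is $E\in\UU$ with
$\rho_E((a-\varepsilon)_+)\precsim\rho_E(b)$. Applying $f_E$, we get
$f([(a-\varepsilon)_+])\leq f([b])$. Hence $f([a])\leq f([b])$.

Therefore $g([q(a)]):=f([a])$ defines an order-preserving monoid morphism
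$g\colon\Cu(B)\to T$. It is the only map through which $f$ factors, and every
$f_E$ factors through it because $\Cu(\rho_E)$ is surjective.

To see that $g$ is a $\Cu$-morphism, let $y=[q(a)]$ and
$z_k:=[q((a-\frac1k)_+)]$. By (C1), and since $f$ is a $\Cu$-morphism,
\[
z_k\ll y=\sup_kz_k,\qquad g(z_k)\ll g(y)=\sup_kg(z_k).
\]
If $x\ll y$, then $x\leq z_k$ for some $k$, so $g(x)\ll g(y)$. If $y$ is the
supremum of an increasing sequence $(y_n)_n$, then each $z_k$ lies below some
$y_n$, so $g(y)=\sup_ng(y_n)$.

Finally, suppose that $f$ maps $\Sigma_A$ into a scale $\Theta$ of $T$. Since
$q(A_+)=B_+$, the closed set $g^{-1}(\Theta)$ contains $[b]$ for all
$b\in B_+$, and hence contains $\Sigma_B$.
\end{proof}

\begin{thm}
\label{thm:ultra}
For every family $(A_j)_{j\in J}$ of \ca{s} and every filter $\UU$ on~$J$, the
canonical morphism is an isomorphism
\[
\Cusc\big(\prod_\UU A_j\big)\cong\prod_\UU\Cusc(A_j).
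\]
\end{thm}
\begin{proof}
The isomorphisms $\Cusc(A_E)\cong\prod_{j\in E}\Cusc(A_j)$ of
Theorem~\ref{thm:product} commute with the connecting maps, by the universal
property of products. Pass to the inductive limit and apply
Proposition~\ref{prp:limit}.
\end{proof}

In the same way, the maps $\Cu(A_E)\to\prod_{j\in E}\Cu(A_j)$ induce a
$\Cu$-morphism $\Phi_\UU$ that fits into a commutative square
\[
\xymatrix@R-8pt{
\Cu(\prod_jA_j)\ar[r]^{\Phi}\ar[d] & \prod_j\Cu(A_j)\ar[d]\\
\Cu(\prod_\UU A_j)\ar[r]^{\Phi_\UU} & \prod_\UU\Cu(A_j).
}
\]

\begin{cor}
\label{cor:unscaled}
The vertical maps are surjective, and $\Phi$ and $\Phi_\UU$ are
order-embeddings onto ideals. If all $A_j$ are stable, then $\Phi$ and
$\Phi_\UU$ are isomorphisms. If all $A_j$ are unital, then the image of
$\Phi_\UU$ is $\{x:x\leq\sup_nnu\}$, where $u:=\Phi_\UU([1])$, and likewise
for $\Phi$.
\end{cor}
\begin{proof}
The map $\Phi$ is the case $\UU=\{J\}$ of $\Phi_\UU$. If all $A_j$ are stable,
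then $\Sigma_{A_j}=\Cu(A_j)$ by (C4). By Theorem~\ref{thm:product}, each map
$\Cu(A_E)\to\prod_{j\in E}\Cu(A_j)$ is then an isomorphism, and so is
$\Phi_\UU$.

The left vertical map is always surjective. Hence so is the right one in the
stable case. By (C4), the right column does not change when each $A_j$ is
replaced by $A_j\otimes\KK$, so this holds in general.

By the same replacement and naturality, $\Phi_\UU$ is identified with the map
$\Cu(B)\to\Cu(D)$ induced by the inclusion of $B$ in
$D:=\prod_\UU(A_j\otimes\KK)$. Here $B=eDe$ for the multiplier projection
$e=(1\otimes e_{11})_j$. Compressing by $e$ shows that this map is an
order-embedding, so its image contains the suprema of its increasing sequences.
If $[a]\leq[b]$ in $\Cu(D)$ with $b\in B\otimes\KK$, then each
$[(a-\frac1n)_+]$ lies in the image by (C3), and hence so does $[a]$. Thus the
image is an ideal.

In the unital case, $\Sigma_B$ lies below $[1]$, so $[1]$ generates $\Cu(B)$ as
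an ideal. The image of $\Phi_\UU$ is therefore the ideal generated by $u$,
which is $\{x:x\leq\sup_nnu\}$.
\end{proof}

%==========================================================================
\end{document}
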